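\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\ra}{\triangleleft}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\title{\bf Vertex operators on irreducible level-one representations of $U_q(\widehat{sl}(M|N))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all subrepresentations of the level-one Fock spaces of $U_q(\widehat{sl}(M|N))$ for $M\neq N$ and $q$ not a root of unity. This proves the irreducibility conjectured by Kimura, Shiraishi and Uchiyama, and corrects the highest weights later proposed for $N\geq2$. The vertex operators between the resulting irreducible highest weight representations are unique and satisfy the graded Zamolodchikov-Faddeev algebra. We prove invertibility relations for all components, both types and both signs of $M-N$, and decide when a residue has to be taken. For $M=N\geq 2$ no non-zero vertex operator for the vector representation exists, at any level.
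\end{abstract}

\section{Introduction}

The algebraic approach to solvable lattice models \cite{DFJMN,JM} is built on the vertex operators of \cite{FR}. These are intertwiners $V(\Lambda)\to V(\Lambda')\otimes V_z$ (type I) and $V(\Lambda)\to V_z\otimes V(\Lambda')$ (type II), where $V(\Lambda)$ and $V(\Lambda')$ are irreducible highest weight representations. The approach needs their commutation relations and their invertibility relations.

For $U_q(\widehat{sl}(M|N))$ with $M\neq N$, Kimura, Shiraishi and Uchiyama \cite{KSU} bosonized the level-one currents and vertex operators. Yang and Zhang \cite{YZ} obtained commutation relations and type-I invertibility relations for $N=1$. Kojima \cite{Ko} proved the commutation relations for all $M\ne N$ and $0<|q|<1$. His invertibility relations treat type I for $M>N$ and type II for $N>M$, and cover half of the off-diagonal components.

These are identities on Fock spaces, which are reducible in general. Their transfer to irreducible representations rests on conjectures made in \cite{KSU,YZ,Ko}, and the question was raised again in \cite{BM1}. At $q=1$, Kac and Wakimoto \cite{KW} realized the integrable level-one representations by free fields. Bezerra and Mukhin \cite{BM2} constructed combinatorial representations of the quantum toroidal superalgebra, with generic parameters, whose highest weights include our $\Lambda_{j,\alpha}$ for $\alpha\in\Z$. By comparing characters they proved irreducibility over $U_q(\widehat{gl}(M|N))$ for one family of them, the weights $\sigma^m\Lambda_0$ below.

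In this paper $q$ is any non-zero complex number which is not a root of unity. We find all subrepresentations of the Fock spaces and settle the conjectures of \cite{KSU,YZ,Ko} (Theorem \ref{T1}). We classify the vertex operators on the resulting highest weight representations and obtain the Zamolodchikov-Faddeev algebra on them (Theorem \ref{T2}). We remove the restrictions on the indices, the type and the sign of $M-N$ from the invertibility relations (Theorem \ref{T3}). Finally we show that the hypothesis $M\neq N$ cannot be removed (Theorem \ref{T4}).

Section \ref{S2} fixes the bosonization. Section \ref{S3} states the theorems and Section \ref{S4} proves them. Section \ref{S5} compares them with the earlier conjectures. The normal ordering rules are collected in Appendix \ref{App}.

\section{Preliminaries}\label{S2}

\subsection{Quantum affine superalgebra $U_q(\widehat{sl}(M|N))$}

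We fix a value of $\log q$ and put $[x]_q=(q^x-q^{-x})/(q-q^{-1})$. Let $M,N\geq1$ and $n=M+N\geq3$. From Section \ref{S22} on we assume $M\neq N$, unless stated otherwise. Put $\nu_j=1$ for $1\leq j\leq M$, $\nu_j=-1$ for $M<j\leq n$, and
\[
[j]=\tfrac12(1+\nu_j),\qquad r_j=\nu_1+\dots+\nu_j,\qquad r_0=0,\qquad r=M-N,\qquad 2\rho_j=r-r_{j-1}-r_j .
\]
The Cartan matrix is $a_{i,j}=(\nu_i+\nu_{i+1})\delta_{i,j}-\nu_i\delta_{i,j+1}-\nu_{i+1}\delta_{i+1,j}$, with indices modulo $n$. We write $[X]$ for the parity of $X$, and $[X,Y]_a=XY-(-1)^{[X][Y]}aYX$, $[X,Y]=[X,Y]_1$.

\begin{dfn}[\cite{Y}]
The superalgebra $U=U_q(\widehat{sl}(M|N))$ has generators $e_i,f_i,t_i^{\pm1}$ $(i\in\Z/n\Z)$ and $d$. The odd ones are $e_0,f_0,e_M,f_M$. The elements $t_i,d$ commute, $[d,e_i]=\delta_{i,0}e_i$, $[d,f_i]=-\delta_{i,0}f_i$,
\[
t_ie_jt_i^{-1}=q^{a_{i,j}}e_j,\qquad t_if_jt_i^{-1}=q^{-a_{i,j}}f_j,\qquad [e_i,f_j]=\delta_{i,j}\frac{t_i-t_i^{-1}}{q-q^{-1}},
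\]
and the Serre relations of \cite{Y} hold.
\end{dfn}

We use the following Serre relations, where $g=e$ or $g=f$, and $g_\pm=g_{M\pm1}$:
\begin{gather}
[g_i,g_j]=0\quad(a_{i,j}=0),\qquad g_i^2g_{i\pm1}-[2]_qg_ig_{i\pm1}g_i+g_{i\pm1}g_i^2=0\quad(i\neq0,M),\label{cubic}\\
g_-g_Mg_+g_M+g_+g_Mg_-g_M+g_Mg_-g_Mg_++g_Mg_+g_Mg_-=[2]_qg_Mg_-g_+g_M\quad(M,N\geq2).\label{quartic}
\end{gather}
As in \cite{KSU}, the coproduct is $\Delta e_i=e_i\otimes1+t_i\otimes e_i$, $\Delta f_i=f_i\otimes t_i^{-1}+1\otimes f_i$, with $t_i$ group-like and $d$ primitive.

For $\Lambda=\sum_{i\in\Z/n\Z}k_i\Lambda_i$ we write $\langle h_i,\Lambda\rangle=k_i$. The irreducible representation $V(\Lambda)$ is the quotient of the Verma module by its largest proper submodule graded by the root lattice. Its highest weight vector satisfies $t_iv_\Lambda=q^{k_i}v_\Lambda$. We identify representations which differ by a shift of $d$ or of the parity.

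\subsection{Bosonization}\label{S22}

Let $\mathbb A$ be the set of $\alpha\in\C$ with $\alpha\in\Z$ or $q^{2\alpha}\notin q^{2\Z}$. For $\alpha\in\mathbb A$ we have $[\alpha]_q=0$ only if $\alpha=0$. Put $\Pi=\Z^M\times\mathbb A^N$. Nothing is lost by this restriction: any other $\alpha$ is an integer plus a multiple of $\pi\sqrt{-1}/\log q$, and such a shift only changes the signs of some generators below. Let $\epsilon_1,\dots,\epsilon_n$ be the unit vectors, $(\epsilon_i|\epsilon_j)=\nu_i\delta_{i,j}$, $|\lambda|=\sum_j\lambda_j$ and $Q=\{\lambda\in\Z^n:|\lambda|=0\}$.

Take oscillators $h^i_m$ $(1\leq i<n)$ and $c^j_m$ $(M<j\leq n)$, $m\in\Z\setminus\{0\}$, whose non-zero commutators are
\begin{equation}\label{osc}
[h^i_m,h^j_{-m}]=a_{i,j}(m)\frac{[m]_q^2}{m},\qquad a_{i,j}(m)=\frac{[a_{i,j}m]_q}{[m]_q},\qquad [c^j_m,c^j_{-m}]=\frac{[m]_q^2}{m}.
\end{equation}
They act on the Fock spaces
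\[
\F_\lambda=\C[h^i_{-m},c^j_{-m}:m>0]\otimes\bigoplus_{\mu\in\lambda+Q}\C|\mu\rangle,\qquad \F=\bigoplus_{\lambda\in\Pi/Q}\F_\lambda .
\]
The vector $|\mu\rangle$ has parity $\sum_{i\leq M}\mu_i$ and degree $\sum_{i\leq M}\mu_i(\mu_i+1)/2$. The oscillators $h^i_{-m},c^j_{-m}$ have degree $m$. Define
\[
\partial_j|\mu\rangle=\mu_j|\mu\rangle,\qquad s=\sum_j\partial_j,\qquad
T_j|\mu\rangle=\begin{cases}(-1)^{\mu_1+\dots+\mu_{j-1}}|\mu+\epsilon_j\rangle&(j\leq M),\\ |\mu+\epsilon_j\rangle&(j>M).\end{cases}
\]
With $c^j(z)=-\sum_{m\ne0}c^j_mz^{-m}/[m]_q$ we set
\begin{align*}
&Y_j^+(z)=z^{\partial_j}T_j,&&Y_j^-(z)=T_j^{-1}z^{-\partial_j}&&(j\leq M),\\
&Y_j^+(z)=T_j\,\frac{q^{\partial_j}\no{e^{-c^j(qz)}}-q^{-\partial_j}\no{e^{-c^j(z/q)}}}{q-q^{-1}},&&Y_j^-(z)=T_j^{-1}\no{e^{c^j(z)}}&&(j>M).
\end{align*}
The currents $X^\pm_i(z)=\sum_mX^\pm_{i,m}z^{-m}$ $(1\leq i<n)$ are
\begin{equation}\label{cur}
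X_i^+=\Gamma_i^+Y_i^+Y_{i+1}^-,\qquad X_i^-=-\nu_i\nu_{i+1}\Gamma_i^-Y_i^-Y_{i+1}^+,\qquad
\Gamma_i^\pm(z)=\no{\exp\Big(\mp\sum_{m\neq0}\frac{h^i_m}{[m]_q}q^{\mp|m|/2}z^{-m}\Big)}.
\end{equation}

\begin{thm}[{\cite[Proposition 2.1 and (1.20)--(1.23)]{KSU}}]\label{KSU}
The operators $h^i_m,X^\pm_{i,m}$ satisfy the Drinfeld relations of $U$ at level one. The space $\F$ is a representation of $U$ in which $-d$ is the degree and
\begin{gather*}
t_i=q^{\nu_i\partial_i-\nu_{i+1}\partial_{i+1}},\qquad e_i=X^+_{i,0},\qquad f_i=X^-_{i,0}\qquad(1\leq i<n),\\
t_0=qK^{-1},\qquad e_0=(-1)^Mq^{-r}EK^{-1},\qquad f_0=KF,\qquad K=q^{\partial_1+\partial_n},\\
E=[\cdots[X^-_{1,1},f_2]_{q^{\nu_2}},\dots,f_{n-1}]_{q^{\nu_{n-1}}},\qquad
F=[\cdots[X^+_{1,-1},e_2]_{q^{\nu_2}},\dots,e_{n-1}]_{q^{\nu_{n-1}}}.
\end{gather*}
\end{thm}

All $h^i_m,X^\pm_{i,m}$ lie in the image of $U$ \cite{Y}. Indeed, successive supercommutators of $E$ with $e_{n-1},\dots,e_2$ and of $F$ with $f_{n-1},\dots,f_2$ give $X^-_{1,1}$ and $X^+_{1,-1}$, if a factor $t_i^{\pm1}$ is removed at each step. These give $h^1_{\pm1}$, and $h^i_{\pm1}$ produce all modes at the neighbouring nodes.

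In the notation of \cite{Ko}, $|\lambda\rangle$ has $\lambda_a^i=\lambda_i$ and $\lambda_b^j=\lambda_c^j=-\lambda_{M+j}$, and $X_i^\pm(z)=zX^{\pm,i}(z)$. The additional parameter $\beta$ there only rescales $X_i^\pm$ by mutually inverse constants. Following \cite{KSU}, we generate the Fock space by the oscillators $h$ and $c$ alone.

\subsection{The $\xi$-$\eta$ system}

For $j>M$ put
\[
T_j\no{e^{-c^j(z)}}z^{\partial_j}=\sum_k\xi^j_kz^k,\qquad T_j^{-1}\no{e^{c^j(z)}}z^{-\partial_j}=\sum_k\eta^j_kz^{-k-1},
\]
where $k$ runs over $\lambda_j+\Z$ on $\F_\lambda$. By the boson-fermion correspondence \cite[\S14.10]{Kac}, the oscillators $c^j$ and the coordinate $\mu_j$ form a fermionic Fock space with sites $k\in\lambda_j+\Z$. Its basis vectors are specified by their sets of occupied sites. The operator $\xi^j_k$ fills the site $k$ and $\eta^j_k$ empties it, with $\xi^j_k\eta^j_l+\eta^j_l\xi^j_k=\delta_{k,l}$. Operators with different $j$ commute. In $|\mu\rangle$ the occupied sites are $\mu_j-1,\mu_j-2,\dots$. We have
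\begin{equation}\label{ferm}
Y_j^+(z)=\sum_k[k]_q\,\xi^j_k\,z^{k-\partial_j},\qquad Y_j^-(z)=\sum_k\eta^j_k\,z^{\partial_j-k-1}.
\end{equation}

Let $I(\lambda)=\{j>M:\lambda_j\in\Z\}$. For $J\subset I(\lambda)$, let $\F_{\lambda,J}\subset\F_\lambda$ be the subspace in which the site $0$ of the $j$-th fermion is occupied exactly for $j\in J$. Since $\xi^j_0$ is absent from (\ref{ferm}),
\[
L_{\lambda,J}=\bigoplus_{J'\subset J}\F_{\lambda,J'}\Big/\bigoplus_{J'\subsetneq J}\F_{\lambda,J'}
\]
is a representation of $U$. The kernel $\eta_0\xi_0\F_\lambda$ and the cokernel $\xi_0\eta_0\F_\lambda$ of \cite{KSU,YZ,Ko} are $L_{\lambda,\emptyset}$ and $L_{\lambda,I(\lambda)}$ with $\lambda\in\Z^n$.

\subsection{Vertex operators}

Let $V$ and $V^*$ have bases $v_j$ and $v_j^*$ $(1\leq j\leq n)$, of parity $[j]$ and of weights $\nu_j(\Lambda_j-\Lambda_{j-1})$ and $-\nu_j(\Lambda_j-\Lambda_{j-1})$. In terms of matrix units, with $1\leq i<n$, the evaluation representations are
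\begin{align*}
V_z:&\quad e_i=E_{i,i+1},&&f_i=\nu_iE_{i+1,i},&&e_0=-zE_{n,1},&&f_0=z^{-1}E_{1,n},\\
V_z^*:&\quad e_i=-\nu_i\nu_{i+1}q^{-\nu_i}E_{i+1,i},&&f_i=-\nu_iq^{\nu_i}E_{i,i+1},&&e_0=qzE_{1,n},&&f_0=(qz)^{-1}E_{n,1},
\end{align*}
and $d=z\frac{d}{dz}$.

Let $W=V$ or $V^*$, with basis $b_j$. A vertex operator with values in $W$ is an even intertwiner $L\to L'\otimes W_z$ (type I) or $L\to W_z\otimes L'$ (type II), given by a formal series in $z$. We define its components by $\Theta(z)=\sum_jb_j\otimes\Theta_j(z)$, after applying the graded flip in type I. Intertwining with $d$ says that the coefficient of $z^k$ raises the degree by $k$. Intertwining with another generator $x$, of matrix $(x_{j,k})$ on $W_z$, says that
\begin{equation}\label{int}
\Theta_j\ra x=\sum_kx_{j,k}\Theta_k .
\end{equation}
Here $\ra$ is the right adjoint action of $U$ for $\Delta$ (type I) or for the opposite coproduct (type II). Explicitly, $O\ra t_i=t_i^{-1}Ot_i$ and
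\begin{align*}
\text{type I:}&\quad O\ra e_i=t_i^{-1}[O,e_i],&&O\ra f_i=Of_i-(-1)^{[O][f_i]}f_i\,t_iOt_i^{-1},\\
\text{type II:}&\quad O\ra f_i=t_i[O,f_i],&&O\ra e_i=Oe_i-(-1)^{[O][e_i]}e_i\,t_i^{-1}Ot_i .
\end{align*}

Since $r\neq0$, the two equations
\begin{equation}\label{lin}
\sum_{i=0}^nq^{r_im}h^i_m=0,\qquad \sum_{i=0}^nq^{-r_im}h^i_m=0
\end{equation}
define $h^0_m$ and $h^n_m$ as linear combinations of $h^1_m,\dots,h^{n-1}_m$. For oscillators and currents, $0$ and $n$ are distinct indices. Define $\Gamma_0^\pm,\Gamma_n^\pm$ by (\ref{cur}), and put $X_0^\pm=\Gamma_0^\pm Y_1^\mp$ and $X_n^\pm=\Gamma_n^\pm Y_n^\pm$. We set
\begin{equation}\label{VO}
\begin{aligned}
\Phi_1^*(z)&=X_0^-(qz),&\Phi_{j+1}^*&=-\nu_jq^{-\nu_j}[\Phi_j^*,f_j]_{q^{\nu_j}},\\
\Phi_n(z)&=X_n^-(q^{1+r}z),\qquad&\Phi_j&=\nu_j[\Phi_{j+1},f_j]_{q^{\nu_{j+1}}},\\
\Psi_1(z)&=X_0^+(qz),&\Psi_{j+1}&=[\Psi_j,e_j]_{q^{\nu_j}},\\
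\Psi_n^*(z)&=X_n^+(q^{1-r}z),&\Psi_j^*&=-\nu_j\nu_{j+1}q^{\nu_j}[\Psi^*_{j+1},e_j]_{q^{\nu_{j+1}}}.
\end{aligned}
\end{equation}
The components in the first column are called extremal.

\begin{prop}[{cf.\ \cite[Proposition 3.1]{KSU}}]\label{Pint}
$\Phi,\Phi^*$ are vertex operators of type I on $\F$, and $\Psi,\Psi^*$ are vertex operators of type II. The operators $\Phi,\Psi$ have values in $V$, and $\Phi^*,\Psi^*$ have values in $V^*$.
\end{prop}

Our zero modes differ from those of \cite{KSU,Ko}, so that only integral powers of $z$ occur. For this reason a proof is included in Section \ref{S41}. By (\ref{ferm}), $\Phi,\Psi$ induce vertex operators from $L_{\lambda,J}$ to $L_{\lambda-\epsilon_1,J}$, and $\Phi^*,\Psi^*$ induce vertex operators from $L_{\lambda,J}$ to $L_{\lambda+\epsilon_1,J}$.

\section{Relations of vertex operators on irreducible representations}\label{S3}

\subsection{$R$-matrix and scalar factors}

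Let $A,B\in\{\Phi,\Phi^*,\Psi,\Psi^*\}$. Write the extremal components of $A(z_1)$ and $B(z_2)$ as $X_k^\varepsilon(w_A)$ and $X_l^{\varepsilon'}(w_B)$. They shift $\lambda$ by vectors $\beta_A,\beta_B\in\{\pm\epsilon_1,\pm\epsilon_n\}$. Put
\[
A(z_1)\circ B(z_2)=\gamma_{AB}^{-1}A(z_1)B(z_2),\qquad
\gamma_{AB}=\exp\Big(-\varepsilon\varepsilon'\sum_{m>0}\frac{a_{k,l}(m)}{m}q^{-(\varepsilon+\varepsilon')m/2}\Big(\frac{w_B}{w_A}\Big)^m\Big),
\]
where
\begin{equation}\label{aend}
a_{0,0}(m)=\frac{[(r-1)m]_q}{[rm]_q},\qquad a_{0,n}(m)=a_{n,0}(m)=\frac{[m]_q}{[rm]_q},\qquad a_{n,n}(m)=-\frac{[(r+1)m]_q}{[rm]_q}.
\end{equation}
The components of $A(z_1)\circ B(z_2)$ are $A_i(z_1)\circ B_j(z_2)=\gamma_{AB}^{-1}A_i(z_1)B_j(z_2)$. For $0<|q|<1$ the formal series $\gamma_{AB}$ is a ratio of two infinite products.

If $A,B$ have the same type, let $\check R$ be the intertwiner which exchanges the two evaluation representations in the target of $A(z_1)B(z_2)$. It is rational in $z_1/z_2$ and generically invertible. It is obtained from the Perk-Schultz matrix \cite{PS} and its supertransposes, which are listed in \cite[\S3.1]{Ko}. We normalize $\check R$ to act as the graded flip on the tensor product of the two extremal basis vectors. If $A,B$ have different types, put $\check R=1$.

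We call an operator series \emph{polynomial} if its matrix elements in a homogeneous basis are Laurent polynomials.

\subsection{The main theorems}

Put $\Lambda_{j,\alpha}=\alpha\Lambda_{j-1}+(1-\alpha)\Lambda_j$ and
\[
\mathcal P=\{\Lambda_{j,\alpha}:1\leq j\leq M,\ \alpha=0,1\}\cup\{\Lambda_{j,\alpha}:M<j\leq n,\ \alpha\in\mathbb A\}.
\]
Each element of $\mathcal P$ has exactly one such expression with $\alpha\neq1$, and exactly one with $\alpha\neq0$. Hence
\[
\sigma\Lambda_{j,\alpha}=\Lambda_{j,\alpha+\nu_j}\quad(\alpha\neq1),\qquad \sigma^{-1}\Lambda_{j,\alpha}=\Lambda_{j,\alpha-\nu_j}\quad(\alpha\neq0)
\]
are mutually inverse bijections of $\mathcal P$.

\begin{thm}\label{T1}
Let $\lambda\in\Pi$ and $I=I(\lambda)$.
\begin{enumerate}
\item[(1)] The subrepresentations of $\F_\lambda$ are the spaces $\bigoplus_{J\in\mathcal J}\F_{\lambda,J}$, where $\mathcal J$ is a family of subsets of $I$ closed under taking subsets. In particular every $L_{\lambda,J}$ is irreducible, and $\F_\lambda$ has length $2^{\#I}$.
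\item[(2)] $L_{\lambda,J}$ is a highest weight representation if and only if there is $k$ with $M<k\leq n$ such that $j\in I\setminus J$ for $M<j<k$ and $j\in J$ for $k<j\leq n$. In that case
\[
L_{\lambda,J}\cong\begin{cases}V(\Lambda_{k,|\lambda|-n+k})&\text{if }k\notin I,\\
V(\sigma^{n-l-|\lambda|}\Lambda_l)&\text{if }\lambda\in\Z^n,\ J=\{l+1,\dots,n\},\ M\leq l\leq n.\end{cases}
\]
The highest weights which occur are exactly the elements of $\mathcal P$.
\end{enumerate}
\end{thm}

\begin{thm}\label{T2}
(1) Let $\Lambda\in\mathcal P$ and let $\Lambda'$ be any weight. For each type, a non-zero vertex operator from $V(\Lambda)$ to $V(\Lambda')$ with values in $V$ exists if and only if $V(\Lambda')\cong V(\sigma\Lambda)$. The same holds for $V^*$ with $\sigma^{-1}$ in place of $\sigma$. The operator is unique up to a scalar and is induced by (\ref{VO}).

(2) On $\F$, on each $L_{\lambda,J}$, and so on each $V(\Lambda)$ with $\Lambda\in\mathcal P$, the matrix elements of $A(z_1)\circ B(z_2)$ are expansions of rational functions. As rational functions they satisfy the graded Zamolodchikov-Faddeev relations
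\begin{equation}\label{ZF}
\check R\;A(z_1)\circ B(z_2)=\Big(-\frac{w_A}{w_B}\Big)^{(\beta_A|\beta_B)}B(z_2)\circ A(z_1).
\end{equation}
\end{thm}

On $\F$ and for $0<|q|<1$, (\ref{ZF}) is \cite[Theorem 3.3]{Ko} in a different normalization. The invertibility relations concern the following four pairs.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
(A,B)&p&y&\kappa_j&C\\\hline
(\Phi,\Phi^*)&q&z_2/z_1&\nu_j&q^{-r-s}\\
(\Phi^*,\Phi)&q&q^{2r}z_2/z_1&q^{2\rho_j}&q^{s}\\
(\Psi^*,\Psi)&q^{-1}&z_2/z_1&1&-q^{r+1-s}\\
(\Psi,\Psi^*)&q^{-1}&q^{-2r}z_2/z_1&\nu_jq^{2\rho_j}&-q^{2r+1+s}
\end{array}
\end{equation}
On $L_{\lambda,J}$ the operator $s$ is the scalar $|\lambda|$. In each row $y=p^rw_B/w_A$, and
\[
\gamma_{AB}=\varphi(y),\qquad\gamma_{BA}=\varphi(p^{2r}/y),\qquad \varphi(y)=\exp\Big(-\sum_{m>0}\frac{1-p^{2m}}{1-p^{2rm}}\frac{y^m}{m}\Big).
\]

\begin{thm}\label{T3}
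For every row of (\ref{table}) and all $1\leq i,j\leq n$, the following hold on $\F$ and on each $L_{\lambda,J}$:
\begin{gather}
A_i(z_1)\circ B_j(z_2)=\frac{C\kappa_j\,\delta_{i,j}}{1-y}+(\text{a polynomial operator}),\label{inv1}\\
\sum_{j=1}^n\kappa_j^{-1}B_j(z_2)\circ A_j(z_1)\Big|_{y=1}=\frac{C}{p^{-1}-p}.\label{inv2}
\end{gather}
\end{thm}

\begin{cor}\label{Cor}
Let $0<|q|<1$. Put $\ell=0$ for type I with $M>N$, and for type II with $N\geq M+2$ or $M=N+1$. Put $\ell=1$ in all other cases. Then $g^{-1}=\lim_{y\to1}(1-y)^{\ell-1}\varphi(y)$ is finite and non-zero, and for all $i,j$
\begin{gather*}
\lim_{y\to1}(1-y)^\ell A_i(z_1)B_j(z_2)=g^{-1}C\kappa_j\,\delta_{i,j},\\
\lim_{y\to1}(1-y)^\ell\sum_{j=1}^n\kappa_j^{-1}B_j(z_2)A_j(z_1)=(-1)^\ell p\,g^{-1}C .
\end{gather*}
The limits are taken in the meromorphic continuations of the matrix elements.
\end{cor}

\begin{thm}\label{T4}
Let $M=N\geq2$ and let $\Lambda,\Lambda'$ be arbitrary weights. Every vertex operator from $V(\Lambda)$ to $V(\Lambda')$, of either type and with values in $V$ or $V^*$, is zero.
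\end{thm}

\section{Proof of the main theorems}\label{S4}

For type I we put $p=q$, $g_i=f_i$, $\bar g_i=e_i$ and $X_i=X_i^-$. For type II we put $p=q^{-1}$, $g_i=e_i$, $\bar g_i=f_i$ and $X_i=X_i^+$. A fraction $1/(1-u)$ stands for $\sum_{k\geq0}u^k$.

\subsection{Integral representations}\label{S41}

For $1\leq i\leq n$ put $p_i=p^{\nu_i}$, $x_i=w_i/w_{i-1}$ and $P_i=\sum_{k\in\Z}p_i^{|k|}x_i^k$. Comparing coefficients gives
\begin{equation}\label{kern}
k_i:=\frac1{1-p_ix_i}=\frac{1-p_i/x_i}{1-p_i^2}P_i,\qquad
k_i':=\frac{-1/x_i}{1-p_i/x_i}=\frac{p_i-1/x_i}{1-p_i^2}P_i,
\end{equation}
where $1-p_i^2=\nu_ip_i(p^{-1}-p)$ is a number. The next proposition is proved in Appendix \ref{App}.

\begin{prop}\label{Pchain}
For $0\leq l\leq l'\leq n$ there is a polynomial operator $\Omega_{l,l'}$ with the following property. The product of $X_l(w_l),\dots,X_{l'}(w_{l'})$ in any order is $\Omega_{l,l'}$ multiplied by
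\begin{itemize}
\item a sign $-1$ for each inverted pair of odd currents;
\item for each $l<i\leq l'$, the factor $k_i$ if $X_{i-1}$ stands to the left of $X_i$, and $k_i'$ otherwise;
\item if $(l,l')=(0,n)$, the factor $\gamma_{AB}$ belonging to the order of $X_0$ and $X_n$.
\end{itemize}
For $\tau=q^{\pm1}$, the value $\Omega(\tau)$ of $\Omega=\Omega_{0,n}$ at $w_i=\tau^{r_i}w_0$ is $(-1)^M\tau^{-s}$ for type I and $\tau^{s+r}$ for type II.
\end{prop}

Let $O$ be a combination of such products with indices $l,\dots,i-1$, and $O'$ one with indices $i,\dots,l'$. The brackets
\[
[O,O']_{p_i},\qquad[O,O']_{1/p_i},\qquad(-1)^{[O][O']}[O',O]_{p_i},\qquad(-1)^{[O][O']}[O',O]_{1/p_i}
\]
contribute at the place $i$ the respective factors
\begin{equation}\label{rule}
P_i,\qquad p_i^{-1}x_i^{-1}P_i,\qquad -x_i^{-1}P_i,\qquad -p_i^{-1}P_i .
\end{equation}
Whenever we use the last two, $O$ or $O'$ is even. Let $\CT$ denote the constant term in $w_1,\dots,w_{n-1}$, and let $w_0$ or $w_n$ be the argument of the extremal current. Then (\ref{VO}) becomes
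\begin{equation}\label{rep}
\begin{aligned}
\Phi_j^*&=q^{-r_{j-1}}\prod_{i=1}^{j-1}(-\nu_i)\,\CT\,\Omega_{0,j-1}\prod_{i<j}P_i,\quad&
\Phi_j&=\prod_{i=j}^{n-1}(-\nu_i)\,\CT\,\frac{w_j}{w_n}\Omega_{j,n}\prod_{i>j}P_i,\\
\Psi_j&=q^{r_{j-1}}\CT\,\frac{w_0}{w_{j-1}}\Omega_{0,j-1}\prod_{i<j}P_i,&
\Psi_j^*&=-\nu_jq^{r+1+2\rho_j}\CT\,\Omega_{j,n}\prod_{i>j}P_i .
\end{aligned}
\end{equation}

\begin{proof}[Proof of Proposition \ref{Pint}]
The conditions for $d$ and $t_i$ are immediate.

\emph{Step 1.} Apply Theorem \ref{KSU} to $U_q(\widehat{sl}(M+1|N+1))$, with finite nodes numbered $0,\dots,n$ and oscillators $\tilde h^0,h^1,\dots,h^{n-1},\tilde h^n$. By (\ref{aedge}), $\tilde h^0-h^0$ and $\tilde h^n-h^n$ commute with $h^1,\dots,h^{n-1}$. So the larger Fock space is a graded tensor product $\F'\otimes\F$. Its interior currents act on $\F$ as ours. Its end currents have the form $Z(w)\otimes X^\pm_0(w)$ and $Z(w)\otimes X^\pm_n(w)$, where in each case $Z(w)\neq0$ has monomial matrix elements.

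Hence $X_0^\pm$ and $X_n^\pm$ inherit every Drinfeld relation among currents which contains a single end current. Thus they supercommute with $X_i^\mp$ $(1\leq i<n)$ and with the non-adjacent $X_i^\pm$ $(1\leq i<n)$. They also satisfy the Serre relations (\ref{cubic}), (\ref{quartic}), written as nested brackets, in which they appear once.

\emph{Step 2.} In this step we number the nodes $1,\dots,n-1$ starting from the end adjacent to the extremal component $u_1$. By Step 1,
\[
u_1\ra\bar g_i=0\ \ (i\geq1),\qquad u_1\ra g_i=0\ \ (i\geq2),\qquad u_1\ra g_1^2=0,
\]
and $u_1\ra g_1g_2g_1=0$ if $g_1$ is odd. Put $u_{j+1}=u_j\ra g_j$. We claim that $u_j\ra g_i=0$ for $i\neq j$.

If $i>j$, then $g_i$ commutes with $g_1,\dots,g_{j-1}$ and kills $u_1$. If $i=j-1\geq2$, then $u_j\ra g_i=u_{i-1}\ra g_{i-1}g_i^2$. By (\ref{cubic}), $g_{i-1}g_i^2$ is zero or a combination of words beginning with $g_i$, and these kill $u_{i-1}$. If $i\leq j-2$, it suffices to show $u_i\ra g_ig_{i+1}g_i=0$. For even $g_i$ this follows from (\ref{cubic}) and the previous cases. For odd $g_i$ and $i\geq2$, (\ref{quartic}) writes $g_{i-1}g_ig_{i+1}g_i$ through words beginning with $g_i$ or $g_{i+1}$, which kill $u_{i-1}$. This proves the claim.

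The action of $\bar g_i$ on $u_j$ is now determined by the relations for $[e_i,f_k]$ and the weight of $u_1$. The row vectors of $W$ obey the same relations. This proves (\ref{int}) for $e_i,f_i$ with $i\ne0$.

\emph{Step 3.} The extremal component supercommutes with $F$ in type I and with $E$ in type II. Hence it is killed by $\ra\,g_0$. By (\ref{rule}),
\[
E=\CT\,w_1\Omega_{1,n-1}\prod_{i=2}^{n-1}P_i,\qquad F=q^r\CT\,w_{n-1}^{-1}\Omega_{1,n-1}\prod_{i=2}^{n-1}P_i .
\]
One more application of (\ref{rule}) and a comparison with (\ref{rep}) give
\begin{align*}
\Phi_1^*\ra e_0&=(-1)^Mq^{-r}[\Phi_1^*,E]_{q^{-1}}=qz\,\Phi_n^*,&\Psi_1\ra f_0&=q^2[\Psi_1,F]_{q^{-1}}=z^{-1}\Psi_n,\\
\Phi_n\ra e_0&=(-1)^Mq^{-r-2}[\Phi_n,E]_q=-z\,\Phi_1,&\Psi_n^*\ra f_0&=[\Psi_n^*,F]_q=(qz)^{-1}\Psi_1^* .
\end{align*}
So (\ref{int}) holds for $g_0$ and $\bar g_0$ on the extremal row. The space of rows on which it holds for $\bar g_0$ is stable under $g_1,\dots,g_{n-1}$, which supercommute with $\bar g_0$. Hence it contains all rows. By the relations for $[e_i,f_k]$, the space of rows on which it holds for $g_0$ is then stable under $\bar g_0,\dots,\bar g_{n-1}$. It also contains all rows.
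\end{proof}

\subsection{Proof of Theorem \ref{T2}(2)}

We reduce (\ref{ZF}) to one component. The strategy is mentioned in \cite[\S5]{Ko}, where it relies on the uniqueness of vertex operators. The following proposition makes uniqueness unnecessary.

\begin{prop}\label{Pgen}
Let $u_{i,j}$ be the components of an operator with the same intertwining property as $A(z_1)B(z_2)$. Let $u$ be the component with both indices extremal.

(1) For the pairs in (\ref{table}) and $i\neq j$, $u_{i,j}$ is a finite sum of terms $xux'$ with $x,x'\in U$.

(2) For all $A,B,i,j$, the product of $u_{i,j}$ with some non-zero Laurent polynomial in $z_1,z_2$ is a finite sum of terms $xux'$ with $x,x'\in U[z_1^{\pm1},z_2^{\pm1}]$.
\end{prop}

\begin{proof}
We write $*$ for non-zero constants. If $A,B$ have the same type, a generator acts through $\ra$ on each of the two indices as in (\ref{int}), up to signs and powers of $q$.

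Take a pair in (\ref{table}), and let the first index belong to $\Phi^*$ or $\Psi$. Then $u=u_{1,n}$ and
\[
u_{i,j}\ra g_k=*\,\delta_{k,i}u_{i+1,j}+*\,\delta_{k,j-1}u_{i,j-1}\qquad(1\leq k<n).
\]
From $u$ we obtain all $u_{i,j}$ with $i<j$, and then $u_k'=u_{k,k+1}\ra g_k=*u_{k+1,k+1}+*u_{k,k}$. Since $n\geq3$, the equations $u_k'\ra g_{k+1}=*u_{k+2,k+1}$ and $u_2'\ra g_1=*u_{2,1}$ give all $u_{j+1,j}$. These give all $u_{i,j}$ with $i>j$, which proves (1). Modulo the $u_k'$, each $u_{j,j}$ is a non-zero multiple of $u_{1,1}$, and $u\ra\bar g_0\equiv(*z_1^{\pm1}+*z_2^{\pm1})u_{1,1}$. This proves (2) for these pairs.

Let $A=B$. After reversing the numbering if necessary, $u=u_{1,1}$. The equations
\[
u\ra g_1\cdots g_{n-1}=*u_{n,1}+*u_{1,n},\qquad u\ra\bar g_0=*z_1^{\pm1}u_{n,1}+*z_2^{\pm1}u_{1,n}
\]
give $u_{n,1}$. Then $u_{n,j}\ra g_j=*u_{n,j+1}$ and $u_{i+1,j}\ra\bar g_i=*u_{i,j}+*\delta_{j,i+1}u_{i+1,i}$ give all components, by descending induction on $i$.

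Finally let the types differ. Number the components of each operator starting from the extremal one, and let the first index belong to type II. The intertwining relation for a suitable $e_k$ expresses $u_{i+1,j}$ through $u_{i,j}$ and possibly $u_{i,j-1}$. The relation for a suitable $f_k$ expresses $u_{i,j+1}$ through $u_{i,j}$ and possibly $u_{i-1,j}$. We conclude by induction on $i+j$.
\end{proof}

By (\ref{GG}), the extremal component of $A(z_1)\circ B(z_2)$ is a normal ordered product of two fields $\Gamma$, times a product of two fields $Y$. By Appendix \ref{App} its matrix elements are rational, and (\ref{YY}) gives the extremal component of (\ref{ZF}).

Every matrix element of $A(z_1)\circ B(z_2)$ is a power of $z_1$ times an element of the field $\C((z_2/z_1))$. By Proposition \ref{Pgen}(2) all of them are rational. The difference of the two sides of (\ref{ZF}) is then an intertwiner with rational matrix elements and zero extremal component. It vanishes by the same proposition. The relation passes to $L_{\lambda,J}$, because the vertex operators preserve the filtration which defines it. \qed

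\subsection{Proof of Theorem \ref{T3}}

For $i\neq j$, (\ref{inv1}) follows from Proposition \ref{Pgen}(1), since the extremal component is polynomial for these pairs. For $i=j$ we use a formal version of the contour pinching argument of \cite{JM,AJMP} and \cite[Proposition 4.8]{Ko}.

Put $x=w_n/w_0$. For a Laurent polynomial $f(w_0,\dots,w_n)$, let $f(\tau)$ be its value at $w_i=\tau^{r_i}w_0$, and let $G(f)=\CT\,f\,\Omega\prod_{i=1}^nP_i$.

\begin{prop}\label{Ppinch}
We have
\[
G(f)=\frac{f(p^{-1})\Omega(p^{-1})}{1-p^rx}+\frac{f(p)\Omega(p)}{1-p^r/x}+(\text{a polynomial operator}).
\]
\end{prop}

\begin{proof}
A matrix element of $f\Omega$ is a finite combination of monomials $w_0^k\prod_ix_i^{m_i}$. A monomial in the $x_i$ is free of $w_1,\dots,w_{n-1}$ exactly when it is a power of $x=x_1\cdots x_n$. Therefore
\[
\CT\prod_ix_i^{m_i}P_i=\sum_{l\in\Z}x^l\prod_ip_i^{|l-m_i|}.
\]
The coefficient of $x^l$ is $p^{rl}\prod_ip_i^{-m_i}$ for $l\gg0$, and $p^{-rl}\prod_ip_i^{m_i}$ for $l\ll0$.
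\end{proof}

We multiply the expressions (\ref{rep}) by means of Proposition \ref{Pchain}. The place $j$ contributes $k_j$ or $(-1)^{[j]}k_j'$, according to the order of the two operators. By (\ref{kern}) we obtain
\begin{equation}\label{diag}
\begin{aligned}
(q^{-1}-q)\,\Phi_j\circ\Phi_j^*&=(-1)^Mq^{2\rho_j-r}\,G\big((q^{r_{j-1}}w_{j-1}-q^{r_j}w_j)/w_n\big),\\
(q^{-1}-q)\,\Phi_j^*\circ\Phi_j&=(-1)^M\nu_j\,G\big((q^{-r_j}w_j-q^{-r_{j-1}}w_{j-1})/w_n\big),\\
(q^{-1}-q)\,\Psi_j^*\circ\Psi_j&=\nu_jq^{r+1+2\rho_j}\,G\big(q^{r_j}w_0/w_j-q^{r_{j-1}}w_0/w_{j-1}\big),\\
(q^{-1}-q)\,\Psi_j\circ\Psi_j^*&=q^{2r+1}\,G\big(q^{-r_{j-1}}w_0/w_{j-1}-q^{-r_j}w_0/w_j\big).
\end{aligned}
\end{equation}
The four lines correspond to the four rows of (\ref{table}). Put $\tau=q,\,q^{-1},\,q^{-1},\,q$ in the respective rows. In each row the term of Proposition \ref{Ppinch} containing $\Omega(\tau)$ has denominator $1-y$. The argument $f$ of $G$ in (\ref{diag}) satisfies $f(\tau^{-1})=0$, and respectively
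\[
\frac{f(\tau)}{\nu_j(q^{-1}-q)}=q^{-2\rho_j},\quad q^{2\rho_j},\quad -q^{r-2\rho_j},\quad -q^{2\rho_j-r}.
\]
Inserting $\Omega(\tau)$ from Proposition \ref{Pchain} gives (\ref{inv1}).

By (\ref{diag}), the sum $(q^{-1}-q)\sum_j\kappa_j^{-1}B_j\circ A_j$ telescopes. It equals $(1-y)G(1)$ multiplied respectively by
\[
(-1)^Mq^{-r},\quad(-1)^My^{-1},\quad q^{2r+1},\quad q^{r+1}y^{-1}.
\]
By Proposition \ref{Ppinch},
\[
(1-y)G(1)=\Omega(\tau)+(1-y)\Big(\frac{\Omega(\tau^{-1})}{1-p^{2r}/y}+\text{a polynomial operator}\Big).
\]
Since $p^{2r}\neq1$, its value at $y=1$ is $\Omega(\tau)$. This gives (\ref{inv2}). Both relations pass to $L_{\lambda,J}$ as before. \qed

\begin{proof}[Proof of Corollary \ref{Cor}]
Put $t=q^{2|r|}$ and $(y;t)_\infty=\prod_{k\geq0}(1-t^ky)$. Then
\[
\varphi(y)=\frac{(y;t)_\infty}{(p^2y;t)_\infty}\quad\text{if }p^{2r}=t,\qquad
\varphi(y)=\frac{(p^2ty;t)_\infty}{(ty;t)_\infty}\quad\text{if }p^{2r}=t^{-1}.
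\]
The first function has a simple zero at $y=1$, except for $p=q^{-1}$, $r=-1$, when it is finite and non-zero there. The second is finite and non-zero at $y=1$, except for $p=q^{-1}$, $r=1$, when it has a simple zero. So $\varphi$ vanishes to order exactly $1-\ell$. Now multiply (\ref{inv1}) by $\varphi(y)$, and the sum in (\ref{inv2}) by $\varphi(p^{2r}/y)=\varphi(1/y)(1-p^2/y)/(1-1/y)$.
\end{proof}

\subsection{Proof of Theorem \ref{T1} and Theorem \ref{T2}(1)}

\begin{proof}[Proof of Theorem \ref{T1}(1)]
The listed spaces are subrepresentations by (\ref{ferm}). For the converse we strip off the Heisenberg algebra, as in the $Z$-algebra method of Lepowsky and Wilson \cite{LW}.

Let $\mathcal N\subset\F_\lambda$ be a subrepresentation. Since $r\neq0$ and $q$ is not a root of unity, the $t_i$ separate the points of $\lambda+Q$. So $\mathcal N$ is stable under all $\partial_j$. The matrices $(a_{i,j}(m))_{1\leq i,j<n}$ are invertible (Appendix \ref{App}). Hence $\mathcal N=\C[h^i_{-m}]\otimes\mathcal N_0$, where $\mathcal N_0$ consists of the vectors of $\mathcal N$ free of $h^i_{-m}$ \cite[\S9.13]{Kac}.

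Apply $X_i^\pm(z)$ to a weight vector of $\mathcal N_0$ and take the part free of $h^i_{-m}$. By (\ref{cur}) and (\ref{ferm}), $\mathcal N_0$ is stable under
\[
(T_iT_{i+1}^{-1})^{\pm1}\ \ (i<M),\qquad T_M\eta_k^{M+1},\qquad T_M^{-1}\xi_k^{M+1}\ \ (k\neq0).
\]
For $M<j<n$ it is also stable under the locally finite sums
\[
S_m=\sum_k[k]_q\,\xi^j_k\eta^{j+1}_{k+m},\qquad S_m'=\sum_k[k]_q\,\eta^j_{k+m}\xi^{j+1}_k,
\]
for every $m$ for which the indices are sites. With $\{X,Y\}=XY+YX$ we have
\[
\{T_M\eta^j_k,S_m\}=[k]_q\,T_M\eta^{j+1}_{k+m},\qquad\{T_M^{-1}\xi^j_{k+m},S_m'\}=[k]_q\,T_M^{-1}\xi^{j+1}_k .
\]
We may choose $m$ freely. By induction on $j$, $\mathcal N_0$ is stable under $T_M\eta^j_k$ for all $k$ and under $T_M^{-1}\xi^j_k$ for all $k\neq0$, for every $j>M$.

In particular $\mathcal N_0$ is stable under the occupation numbers $\xi^j_k\eta^j_k$ with $k\neq0$. Together with the $\partial_j$ they separate the fermionic basis vectors, because the occupation of the site $0$ is determined by $\mu_j$ and the other sites. So $\mathcal N_0$ is spanned by basis vectors.

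Two basis vectors with the same $J$ differ at finitely many non-zero sites and in $\mu_1,\dots,\mu_M$, and they have the same $|\mu|$. The operators above therefore carry one to the other, up to sign. Finally, for $j\in J$ the operator $T_M\eta^j_0$ carries a basis vector belonging to $J$ to one belonging to $J\setminus\{j\}$.
\end{proof}

The next two propositions use the leading term of a vertex operator, as in \cite{DJO}. Let $\Theta$ be a vertex operator from $V(\Lambda)$ to $V(\Lambda')$ with values in $W$. Let $\phi$ be the functional giving the coefficient of $v_{\Lambda'}$, and put $\pi(u)=\sum_j\phi(\Theta_j(z)u)\,b_j$.

\begin{prop}\label{Plead}
Allow $M=N$. There are constants $c_i\neq0$ with $\pi(f_iu)=c_if_i\pi(u)$ for all $u$. If $\pi(v_\Lambda)=0$, then $\Theta=0$.
\end{prop}

\begin{proof}
Since $\phi f_i=0$, the first assertion follows from (\ref{int}). Here $c_i=1$ for type I and $c_i=q^{-\langle h_i,\Lambda'\rangle}$ for type II. So $\pi(v_\Lambda)=0$ implies $\phi\Theta_j=0$ for all $j$. By (\ref{int}) for the $e_i$, also $\phi\,e_{i_1}\cdots e_{i_k}\Theta_j=0$ for every word. As $V(\Lambda')$ is irreducible, $\Theta_j=0$.
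\end{proof}

\begin{prop}\label{Puniq}
Let $\Lambda\in\mathcal P$ and $\Theta\neq0$. Then $V(\Lambda')\cong V(\sigma\Lambda)$ if $W=V$, and $V(\Lambda')\cong V(\sigma^{-1}\Lambda)$ if $W=V^*$. Moreover $\Theta$ is unique up to a scalar.
\end{prop}

\begin{proof}
The weights of $W$ are distinct. So $\pi(v_\Lambda)$ is a multiple of one vector $z^kb_m$, determined by the weights and the gradings. Uniqueness follows from Proposition \ref{Plead}.

Write $\Lambda=\Lambda_{j,\alpha}$, with $\alpha\neq1$ if $W=V$ and $\alpha\neq0$ if $W=V^*$. Comparing weights, it remains to show $m=j$. We have $f_iv_\Lambda=0$ whenever $\langle h_i,\Lambda\rangle=0$, and then $f_ib_m=0$. On the other hand $f_mv_m\neq0$ and $f_{m-1}v_m^*\neq0$. Hence $m\neq j$ is possible only if $\alpha\neq0,1$ and $b_m$ is $v_{j-1}$ or $v_{j+1}^*$.

In that case $j>M$ and $a_{j-1,j}=1$. The vector
\[
[1-\alpha]_q\,f_jf_{j-1}v_\Lambda+(-1)^{[f_j][f_{j-1}]}[\alpha]_q\,f_{j-1}f_jv_\Lambda
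\]
is then killed by all $e_i$, so it is zero. Both coefficients are non-zero, and exactly one of $f_jf_{j-1}b_m$ and $f_{j-1}f_jb_m$ is non-zero. Applying $\pi$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(2)]
The degree zero part of $L_{\lambda,J}$ has as a basis the $|\mu\rangle$, $\mu\in\lambda+Q$, with
\begin{equation}\label{top}
\mu_i\in\{0,-1\}\ \ (i\leq M),\qquad\mu_j\geq1\ \ (j\in J),\qquad\mu_j\leq0\ \ (j\in I\setminus J).
\end{equation}

Suppose that there is $i$ with $M<i<n$, $i\notin I\setminus J$ and $i+1\notin J$. Raising $\mu_i$ or lowering $\mu_{i+1}$ preserves (\ref{top}). So the condition $|\mu|=|\lambda|$ can be met, and the degree zero part is non-zero. On it $e_i|\mu\rangle=[\mu_i]_q|\mu+\epsilon_i-\epsilon_{i+1}\rangle$ is injective. A highest weight vector would have the lowest degree, so there is none. If there is no such $i$, let $k$ be the first index greater than $M$ outside $I\setminus J$, or $k=n$ if there is none. This $k$ satisfies the stated condition, which is therefore necessary.

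For $k>M$ and $\alpha\in\mathbb A$, let $\mu=(0,\dots,0,\alpha,1,\dots,1)$ with $\alpha$ in place $k$. The vector $|\mu\rangle$ has degree zero and weight $\Lambda_{k,\alpha}$. It satisfies (\ref{top}) for a unique $J$. No $\mu+\epsilon_i-\epsilon_{i+1}$ satisfies (\ref{top}) for this $J$, and $e_0$ lowers the degree. Hence $L_{\mu,J}\cong V(\Lambda_{k,\alpha})$. This settles the case $k\notin I$.

Now let $\lambda\in\Z^n$ and $J=\{l+1,\dots,n\}$. Taking $k=l$, $\alpha\leq0$ proves the formula for $|\lambda|\leq n-l$ if $l>M$. Taking $k=l+1$, $\alpha\geq1$ proves it for $|\lambda|\geq n-l$ if $l<n$. There remain $l=M$ and $l=n$, where the formula is known for $|\lambda|=n-l$.

A basis vector has degree at least $\mu_j$ if the site $0$ of the $j$-th fermion is empty, and at least $1-\mu_j$ if it is occupied. So in a given degree the $\mu_j$ are all bounded above for $l=n$, and all bounded below for $l=M$. Since $|\mu|$ is fixed, each degree is finite-dimensional. The lowest degree therefore contains a highest weight vector. By (\ref{inv1}), $\Phi$ and $\Phi^*$ are non-zero on every $L_{\lambda,J}$. Proposition \ref{Puniq} now carries the formula from $|\lambda|=n-l$ to all values of $|\lambda|$.

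Finally $\Lambda_i=\sigma^{-i}\Lambda_0$ for $0\leq i\leq M$, so every element of $\mathcal P$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(1)]
Realize $V(\Lambda)$ as $L_{\lambda,J}$. By Theorem \ref{T1}(2), $L_{\lambda\mp\epsilon_1,J}\cong V(\sigma^{\pm1}\Lambda)$. By (\ref{inv1}) all four operators (\ref{VO}) are non-zero on $L_{\lambda,J}$. The remaining assertions are Proposition \ref{Puniq}.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

Let $M=N\geq2$. We construct an element which kills $v_\Lambda$ and is invertible on $W_z$. For a non-empty proper subset $S\subset\Z/n\Z$, multiply $f_0,\dots,f_{n-1}$ in an order in which $f_i$ stands to the left of $f_{i-1}$ exactly for $i\in S$. Change the sign if $f_M$ stands to the left of $f_0$, and call the result $f_S$. It depends only on $S$, since non-adjacent generators supercommute. Put
\[
Z=\sum_S(-1)^{\#S}\big(q^{\nu(S)}-q^{-\nu(S)}\big)f_S,\qquad\nu(S)=\sum_{i\in S}\nu_i .
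\]
Because $M=N$, the coefficient vanishes both for $S=\emptyset$ and for $S=\Z/n\Z$. So we may sum over all subsets.

Fix $k$. Let $a,b\in\{0,1\}$ record whether $k\in S$ and whether $k+1\in S$. Then
\[
e_kf_Sv_\Lambda=\big[\langle h_k,\Lambda\rangle+a\nu_k+(1-b)\nu_{k+1}\big]_q\,u_{S\setminus\{k,k+1\}}.
\]
Here the vector $u_{S\setminus\{k,k+1\}}$, including its sign, does not depend on $a,b$. Expand the $q$-number and the coefficient of $f_S$ into two powers of $q$ each, indexed by $\varepsilon,\varepsilon'=\pm1$. The sum over $a,b$ produces the factor
\[
\big(1-q^{(\varepsilon+\varepsilon')\nu_k}\big)\big(1-q^{(\varepsilon-\varepsilon')\nu_{k+1}}\big),
\]
which is zero for all four choices of signs. Thus all $e_k$ kill $Zv_\Lambda$, and so $Zv_\Lambda=0$.

The only $f_S$ which does not kill $v_m$ has $S=(\Z/n\Z)\setminus\{m\}$. The only one which does not kill $v_m^*$ has $S=\{m\}$. In both cases $f_S$ acts on the vector by a non-zero multiple of $z^{-1}$, and its coefficient in $Z$ is $\pm(q-q^{-1})$. So $Z$ is invertible on $W_z$. By Proposition \ref{Plead}, $0=\pi(Zv_\Lambda)=c_0\cdots c_{n-1}Z\pi(v_\Lambda)$. Hence $\pi(v_\Lambda)=0$ and $\Theta=0$. \qed

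\section{Concluding remarks}\label{S5}

For $N=1$ take $\lambda=\alpha\epsilon_n$ and $\Lambda=(1-\alpha)\Lambda_0+\alpha\Lambda_M$. By Theorem \ref{T1}, $V(\Lambda)$ is $\F_\lambda$ for $\alpha\in\mathbb A\setminus\Z$, the cokernel of $\eta_0$ for integers $\alpha\geq1$, and the kernel for integers $\alpha\leq0$. For $0\leq i\leq M$, $V(\Lambda_i)$ is the kernel in $\F_{i\epsilon_n}$. This proves \cite[Conjecture 2.1]{KSU} and the conjecture of \cite{YZ}. The latter is the form of \cite[Conjecture 2.2]{KSU} in which the $V(\Lambda_i)$ are kernels rather than cokernels. By Theorem \ref{T2}, the vertex operators of \cite[Conjecture 3.1]{KSU} exist for $\alpha\in\mathbb A$, except those between $\alpha=0$ and $\alpha=1$.

For $N\geq2$ the kernel and the cokernel are irreducible highest weight representations, as conjectured in \cite[\S2.3]{Ko}. Their highest weights are $\sigma^{-|\lambda|}\Lambda_0$ and $\sigma^{N-|\lambda|}\Lambda_M$, which in general differ from those proposed there. In particular $(1-\alpha)\Lambda_0+\alpha\Lambda_M$ does not belong to $\mathcal P$ for $\alpha\neq0,1$. The vector proposed for this weight is $|(0,\dots,0,\alpha,\dots,\alpha)\rangle$, and $e_{M+1}$ acts on it with the non-zero coefficient $[\alpha]_q$.

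Corollary \ref{Cor} extends \cite[Theorem 3.4]{Ko}. The factors $q^{\pm s}$ come from our choice of zero modes. With our convention for components, the sign $\nu_j$ of type II stands in the fourth row of (\ref{table}) rather than the third. The case $N=M+1$ has to be excluded from the type-II statement of \cite{Ko}: the constant $g^*$ there contains $(q^{-2};q^2)_\infty=0$, and the product has a simple pole.

Theorem \ref{T4} does not conflict with the vertex operators of \cite{Z}, which are defined for the larger algebra $U_q(\widehat{gl}(N|N))$. We do not claim that $\mathcal P$ exhausts the highest weights on which relations of the form (\ref{ZF}) and (\ref{inv1}) can hold. We also leave open the elliptic version of these relations proposed in \cite{Ko}.

\appendix
\section{Normal ordering rules}\label{App}

The sequences $u_i=q^{\pm r_im}$ $(0\leq i\leq n)$ form a basis of the solutions of
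\[
-\nu_ju_{j-1}+a_{j,j}(m)u_j-\nu_{j+1}u_{j+1}=0\qquad(1\leq j<n).
\]
A solution with $u_0=0$ is a multiple of $[r_im]_q$, and $[rm]_q\neq0$. Hence $(a_{i,j}(m))_{1\leq i,j<n}$ is invertible. Define $a_{i,j}(m)$ for all $0\leq i,j\leq n$ by the first formula in (\ref{osc}). Commuting (\ref{lin}) with $h^j_{-m}$ and comparing with the recursion, we get
\begin{equation}\label{aedge}
a_{0,j}(m)=-\nu_1\delta_{j,1},\qquad a_{n,j}(m)=-\nu_n\delta_{j,n-1}\qquad(1\leq j<n).
\end{equation}
Commuting (\ref{lin}) with $h^0_{-m}$ and $h^n_{-m}$ then gives (\ref{aend}). In the rest of the appendix $x=w'/w$. We have
\begin{equation}\label{GG}
\Gamma_i^\varepsilon(w)\Gamma_j^{\varepsilon'}(w')=\exp\Big(-\varepsilon\varepsilon'\sum_{m>0}\frac{a_{i,j}(m)}{m}q^{-(\varepsilon+\varepsilon')m/2}x^m\Big)\no{\Gamma_i^\varepsilon(w)\Gamma_j^{\varepsilon'}(w')}.
\end{equation}

The field $Y_i^\pm$ has parity $[i]$, and fields with different indices supercommute. For $i\leq M$,
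\[
Y_i^+(w)Y_i^-(w')=x^{-\partial_i},\qquad Y_i^-(w)Y_i^+(w')=x^{\partial_i+1},\qquad Y_i^\pm(w)Y_i^\pm(w')=x^{-1}Y_i^\pm(w')Y_i^\pm(w).
\]
For $i>M$, with sums over $\varepsilon,\varepsilon'=\pm1$,
\begin{align*}
Y_i^+(w)Y_i^-(w')&=\sum_\varepsilon\frac{\varepsilon q^{\varepsilon(\partial_i-1)}}{(q-q^{-1})(1-q^{-\varepsilon}x)}\no{e^{c^i(w')-c^i(q^\varepsilon w)}},\\
Y_i^-(w)Y_i^+(w')&=\sum_\varepsilon\frac{\varepsilon q^{\varepsilon\partial_i}}{(q-q^{-1})(1-q^{\varepsilon}x)}\no{e^{c^i(w)-c^i(q^\varepsilon w')}},\\
Y_i^-(w)Y_i^-(w')&=T_i^{-2}(1-x)\no{e^{c^i(w)+c^i(w')}},\\
Y_i^+(w)Y_i^+(w')&=T_i^2\sum_{\varepsilon,\varepsilon'}\frac{\varepsilon\varepsilon'q^{(\varepsilon+\varepsilon')\partial_i}(q^\varepsilon-q^{\varepsilon'}x)}{(q-q^{-1})^2}\no{e^{-c^i(q^\varepsilon w)-c^i(q^{\varepsilon'}w')}}.
\end{align*}
Hence, as an identity of rational matrix elements,
\begin{equation}\label{YY}
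Y_i^\varepsilon(w)Y_j^{\varepsilon'}(w')=(-1)^{[i][j]}(-w/w')^{\varepsilon\varepsilon'\nu_i\delta_{i,j}}\,Y_j^{\varepsilon'}(w')Y_i^\varepsilon(w).
\end{equation}

\begin{proof}[Proof of Proposition \ref{Pchain}]
Let $X_i=X_i^\pm$, so that $p=q^{\mp1}$. By (\ref{GG}), the contraction of $\Gamma_{i-1}^\pm(w)$ and $\Gamma_i^\pm(w')$ is $(1-px)^{-\nu_i}$ in this order and $(1-p/x)^{-\nu_i}$ in the opposite order. Non-adjacent fields have no contraction, except $\Gamma_0^\pm$ and $\Gamma_n^\pm$. The formulae above show that
\begin{align*}
D_i^\pm(w,w')&:=(1-p_ix)(1-px)^{-\nu_i}\,Y_i^\mp(w)Y_i^\pm(w')\\
&\phantom{:}=(-1)^{[i]}(p_i-x)(1-p/x)^{-\nu_i}\,Y_i^\pm(w')Y_i^\mp(w)
\end{align*}
is a polynomial operator. At $x=q$ and at $x=q^{-1}$ its values are
\begin{equation}\label{Dval}
D_i^-=\nu_i\,x^{-\nu_i\partial_i},\qquad D_i^+=x^{\nu_i\partial_i+1}.
\end{equation}

In a product of the currents, bring together the two fields $Y_i$ for each $i$. This proves the first assertion, with
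\[
\Omega_{l,l'}=\theta\,\no{\Gamma_l^\pm(w_l)\cdots\Gamma_{l'}^\pm(w_{l'})}\;Y_l^\pm(w_l)\prod_{i=l+1}^{l'}D_i^\pm(w_{i-1},w_i)\;Y_{l'+1}^\mp(w_{l'}).
\]
Here $Y_0^\pm=Y_{n+1}^\pm=1$, and $\theta$ is the product of the signs in (\ref{cur}). For $(l,l')=(0,n)$ we have $\theta=(-1)^n$ in type I and $\theta=1$ in type II. At $w_i=\tau^{r_i}w_0$ the normal ordered product equals $1$ by (\ref{lin}), and $x_i=\tau^{\nu_i}$. Now (\ref{Dval}) gives the stated values of $\Omega(\tau)$.
\end{proof}

\end{document}
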